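# A short proof of the existence and uniqueness of fronts for reaction–dispersion equations with a Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin and Coville proved that a bistable equation driven by a symmetric diffuse Lévy measure has a monotone travelling front with a unique speed. When the measure is infinite and the reaction is unbalanced, they also showed that the front moves, is regular, and is unique up to translation. We give a short, self-contained proof. We write the equation as $u(x)=\mathbb E\,g(u(x+Y+c\tau))$, where $Y$ is the Lévy process at an exponential time $\tau$. Existence then follows from monotone iteration and Helly's theorem, and positivity of the speed follows from the symmetry of $Y$. The same lemmas give their ignition and monostable theorems.

## 1. Introduction

Let $\mu$ be a symmetric measure on $\mathbb R\setminus\{0\}$ with $\int\min(1,z^2)\,d\mu<\infty$. We assume that $\mu$ is *non-lattice*, meaning that it is not concentrated on $a\mathbb Z$ for any $a>0$. This holds if $\mu$ is nonzero and diffuse, and also if $\mu$ is infinite. Put
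$$D_ru(x)=\int_{|z|\ge r}\big(u(x+z)-u(x)\big)\,d\mu(z),\qquad Du=\lim_{r\downarrow0}D_ru .$$
Let $f\in C^1(\mathbb R)$ satisfy $f(0)=f(1)=0$. Travelling waves $u(x-ct)$ of $U_t=DU+f(U)$ solve
$$Du+cu'+f(u)=0. \tag{1}$$

A *profile* is a nonincreasing function $u:\mathbb R\to[0,1]$, normalised to be right-continuous. A *front* is a pair $(c,u)$ in which $u$ is a profile, $u(-\infty)=1$, $u(+\infty)=0$, and (1) holds at every point. If $c\neq0$, this includes the differentiability of $u$. If $c=0$, the term $cu'$ is absent.

**Theorem 1 (bistable).** *Suppose that $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$. Suppose also that $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$. Then there is a front $(c,u)$ with $c\ge0$, and all fronts have the same speed. If $\mu$ is infinite, then $c>0$. Whenever $c>0$, the profile is unique up to translation and $u'\in H^1(\mathbb R)$, so that $u\in C^{1,1/2}(\mathbb R)$.*

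**Theorem 2 (ignition).** *Suppose that $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$. Suppose also that $f'(1)<0$ and $\int\min(|z|,z^2)\,d\mu<\infty$. Then, up to translation, there is exactly one front $(c,u)$. It has $c>0$ and $u\in C^{1,1/2}(\mathbb R)$.*

**Theorem 3 (monostable).** *Suppose that $f>0$ on $(0,1)$. Suppose that some $\kappa\in\mathbb R$ and some bounded nonnegative $w\in C^2(\mathbb R)$ satisfy*
$$Dw+\kappa w'+f(w)\le0,\qquad \liminf_{x\to-\infty}w(x)>0,\qquad \inf w<1 .$$
*Then there is $c^*\in(0,\kappa]$ such that every $c\ge c^*$ is the speed of a front with a strictly decreasing, hence positive, $C^{1,1/2}$ profile.*

The uniqueness statements also hold among monotone distributional solutions with the same limits, because these turn out to be fronts (Lemma 4 and Corollary 9).

### Previous results

For finite $\mu$, bistable fronts were constructed by Bates, Fife, Ren and Wang [2] and by Chen [5] for regular kernels. Yagisita [17] treated arbitrary finite measures; see also Fang and Zhao [10]. For the fractional Laplacian, see [1, 6, 11] in the bistable case and [13] in the ignition case.

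The best results I know for general Lévy measures are Theorems 1.1–1.3 of Bouin and Coville [4]. They are contained in Theorems 1–3 above, and the bistable theorem is the main one. I know of no other proof of it.

The proof in [4] truncates $\mu$ and takes the fronts $(c_\varepsilon,u_\varepsilon)$ supplied by [17]. Passing to the limit requires uniform upper and lower bounds on $c_\varepsilon$. The lower bound is the main difficulty.

### What is new

The contribution of this paper is the proof. We invert the linear part of (1) before making any approximation. The resulting equation involves only a probability measure, so it is stable under pointwise limits for every speed, including zero. The inequality $c>0$ therefore has to be proved only for the limit, and no uniform estimate is needed.

| Step | In [4] | Here |
|---|---|---|
| Approximate solutions | Quoted from [17] | One monotone iteration |
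| Upper bound on the speed | Time-dependent supersolution and parabolic comparison (§4.2) | Choice of the constant $C$ in Proposition 7 |
| Positive speed | Second truncation, six-step key lemma, commutator estimate and nonlinear comparison (§§3, 4.1, 4.3) | $Y$ is symmetric and has no atoms |
| Equation at every point | Localisation and a description of the domain of $D$ (§4.4) | One dominated Fourier integral |
| Uniqueness | Comparison theorems recalled without proof | One sliding argument, given in full |

We use no existing theorem on travelling waves, no comparison theorem and no parabolic theory. The outside tools are Helly's selection theorem, basic Fourier analysis and the existence of Lévy processes.

The hypotheses are also slightly weaker than in [4]. Atoms are allowed, $f'(\theta)>0$ is not needed, and Theorem 3 has no moment assumption. I claim no priority for these small extensions. In particular, Lévy diffusions are also studied in Lim's thesis [12], which I have not been able to consult.

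### Ideas taken from elsewhere

Yagisita [17, §3] broke translation invariance by a small dilation, used step functions as barriers, and took limits at two levels. He applied this to the time maps of a semiflow. Proposition 7 adapts his device to the resolvent.

Combining a resolvent with monotone iteration is standard in monostable problems [16]. Integral equations similar to (4) below appear in Ermentrout and McLeod [9] and in Coutinho and Fernandez [7]. Lemma 6(b) is a derivative-free form of the classical identity for the sign of the speed [2, 9].

The absence of atoms in Lemma 8(b) is a theorem of Doeblin [14, Theorem 27.4], whose short proof we include. Lemma 10 uses the sliding method [3, 8]. The iteration for Theorem 3 follows Weinberger [15] and Yagisita [18].

## 2. The fixed-point equation

After dividing $\mu$, $f$ and $c$ by the same constant, we may assume that $|f'|\le1$ on $[0,1]$. Then
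$$g(s)=s+f(s)$$
is a nondecreasing map of $[0,1]$ onto itself. Equation (1) reads $A_cu=g(u)$, where $A_c=1-D-c\,\partial_x$.

Let $\psi(\xi)=\int(1-\cos\xi z)\,d\mu(z)$. Since $\mu$ is non-lattice, $\psi(\xi)>0$ for $\xi\ne0$. There is a Lévy process $(X_t)$ with $\mathbb Ee^{i\xi X_t}=e^{-t\psi(\xi)}$ [14, Theorem 8.1 and Corollary 11.6]. Splitting $\mu$ into two symmetric parts splits $X$, in law, into two independent processes. A finite part gives a compound Poisson process.

Let $\tau$ be exponential with mean $1$ and independent of $X$. Set
$$Y=X_\tau,\qquad G_ch(x)=\mathbb E\,h(x+Y+c\tau).$$
The variable $Y$ is symmetric, and
$$\mathbb E\,e^{i\xi(Y+c\tau)}=\int_0^\infty e^{-t(1+\psi(\xi)-ic\xi)}\,dt=\frac1{1+\psi(\xi)-ic\xi}. \tag{2}$$
The operator $G_c$ is convolution with a probability measure, so it preserves order. If $h$ is nonincreasing, then $G_ch(x)$ is nonincreasing in both $x$ and $c$.

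For $\varphi\in C_c^\infty$, the $L^1$ norm of $\varphi(\cdot+z)+\varphi(\cdot-z)-2\varphi$ is $O(\min(1,z^2))$. Hence $D_r\varphi\to D\varphi$ in $L^1$. It follows that for bounded measurable $u$, the limit $Du=\lim D_ru$ exists as a distribution, and $(A_cu)*\varphi=u*A_c\varphi$. If $D_ru$ converges locally uniformly, the pointwise and distributional meanings of $Du$ agree.

**Lemma 4.** *Let $u$ and $h$ be bounded and measurable. Then $A_cu=h$ in distributions if and only if $u=G_ch$ a.e. Moreover, $A_cu\ge h$ implies $u\ge G_ch$ a.e.*

*Proof.* Let $\varphi\in C_c^\infty$ and write $\hat\varphi(\xi)=\int e^{-i\xi x}\varphi(x)\,dx$. The Fourier transform of $A_c\varphi$ is $(1+\psi-ic\xi)\hat\varphi$, so $G_cA_c\varphi=\varphi$ by (2). Since convolutions commute,
$$(G_ch)*A_c\varphi=h*\varphi,\qquad u*\varphi=G_c(u*A_c\varphi). \tag{3}$$
The first identity says that $A_cG_ch=h$. If $A_cu\ge h$, the second gives $u*\varphi\ge(G_ch)*\varphi$ for all $\varphi\ge0$, so $u\ge G_ch$ a.e. The same argument works with equality. ∎

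A *wave* is a pair $(c,u)$ in which $u$ is a profile and
$$u=G_c\,g(u)\quad\text{on }\mathbb R. \tag{4}$$
Both sides are right-continuous, so it is enough that (4) hold a.e. By Lemma 4, the waves are exactly the distributional solutions of (1) among profiles. Letting $x\to\pm\infty$ in (4) shows that **the limits $u(\pm\infty)$ of a wave are zeros of $f$**.

We say that $u$ *crosses $s$ at $p$* if $u\ge s$ on $(-\infty,p)$ and $u\le s$ on $(p,\infty)$.

**Lemma 5 (compactness).** *Let $u_n:\mathbb R\to[0,1]$ be nonincreasing functions that cross $s$ at $0$. Let $c\in\mathbb R$, and suppose that for each $x$ there are numbers $c_n(x)\to c$ with*
$$u_n(x)-\mathbb E\,g\big(u_n(x+Y+c_n(x)\tau)\big)\to0 .$$
*Then a subsequence converges a.e. to a profile $u$ that crosses $s$ at $0$, and $(c,u)$ is a wave.*

*Proof.* By Helly's theorem, a subsequence converges to a profile $u$ at every continuity point $y$ of $u$. By monotonicity, $u_n(y_n)\to u(y)$ whenever $y_n\to y$ for such a $y$.

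The jumps of $u$ and the atoms of $Y+c\tau$ are countable. So for all but countably many $x$, the function $u$ is continuous at $x$ and, almost surely, at $x+Y+c\tau$. Dominated convergence gives (4) at these $x$. ∎

## 3. The sign of the speed

**Lemma 6.** *Let $(c,u)$ be a wave with $u$ nonconstant.*

*(a) If $f(u)\ge0$ on $\mathbb R$, then $c>0$. If $f(u)\le0$ on $\mathbb R$, then $c<0$.*

*(b) If $u$ is continuous, goes from $1$ to $0$, and $\int_0^1f>0$, then $c>0$.*

*Proof.* The profile $v=g(u)$ has the same limits as $u$. Suppose that $c\le0$. Then $u=G_cv\ge G_0v$, that is,
$$f(u)\le v-G_0v. \tag{5}$$

(a) If $f(u)\ge0$, then $v\ge G_0v$. Iterating gives $v(x)\ge\mathbb E\,v(x+S_n)$, where $S_n$ is a sum of $n$ independent copies of $Y$. With $\gamma$ the standard Gaussian measure, (2) gives
$$\mathbb Ee^{-S_n^2/2}=\int(1+\psi)^{-n}\,d\gamma\to0.$$
Thus $|S_n|\to\infty$ in probability. Since $S_n$ is symmetric, we obtain
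$$v(x)\ge\tfrac12\big(v(-\infty)+v(+\infty)\big)\quad\text{for all }x.$$
This is false for large $x$. If instead $f(u)\le0$ and $c\ge0$, all the inequalities are reversed, and the conclusion is false as $x\to-\infty$.

(b) Let $V,V'$ be independent of each other and of $Y$, with $\mathbb P(V>x)=\mathbb P(V'>x)=v(x)$. Since $v$ is continuous, the symmetric variables $V'-V$ and $V'-V-Y$ have no atoms. Evaluate (5) at $V$ and take expectations:
$$\mathbb Ef(u(V))\le\mathbb P(V'>V)-\mathbb P(V'>V+Y)=\tfrac12-\tfrac12=0 .$$
On the other hand, $u$ is continuous and monotone, so we may substitute $s=u(x)$ in the Stieltjes integral:
$$\mathbb Ef(u(V))=-\int_{\mathbb R}f(u)\,d\big(g(u)\big)=\int_0^1f\,(1+f')\,ds=\int_0^1f\,ds>0 .$$
This is a contradiction. ∎

## 4. Existence

We replace the unknown speed by the slowly varying speed $x/n$. The position of the transition then selects $c$.

**Proposition 7.** *If $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$, there is a wave from $1$ to $0$.*

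*Proof.* Fix $0<a<\theta<b<1$. Choose $C>0$ so large that
$$\eta:=\mathbb P(|Y|\ge C\tau)\le\min\big(-f(a),f(b)\big).$$
Let $K_n$ be the set of nonincreasing $u:\mathbb R\to[0,1]$ with $u\ge b$ on $(-\infty,-Cn]$ and $u\le a$ on $[Cn,\infty)$. Define
$$T_nu(x)=\mathbb E\,g\Big(u\big(x+Y+\tfrac xn\,\tau\big)\Big).$$

We check that $T_n$ maps $K_n$ into itself. If $u\in K_n$, then $T_nu$ is nonincreasing and takes values in $[0,1]$. When $|x|\ge Cn$ and $|Y|<C\tau$, the displacement $Y+\frac xn\tau$ has the sign of $x$. Therefore
$$T_nu(x)\le g(a)+\eta\le a\quad(x\ge Cn),\qquad T_nu(x)\ge g(b)-\eta\ge b\quad(x\le-Cn).$$

The map $T_n$ preserves order, and $K_n$ has the least element $b\mathbf 1_{(-\infty,-Cn]}$. The iterates of this element therefore increase to some $u_n\in K_n$. By dominated convergence, $T_nu_n=u_n$.

The function $u_n$ crosses $b$ at $p_n=\sup\{u_n\ge b\}$ and crosses $a$ at $q_n=\inf\{u_n\le a\}$, and $-Cn\le p_n\le q_n\le Cn$. Along a subsequence,
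$$p_n/n\to c_1,\qquad q_n/n\to c_2,\qquad c_1\le c_2 .$$
Apply Lemma 5 to $u_n(\cdot+p_n)$ with $c_n(x)=(x+p_n)/n$, and likewise to $u_n(\cdot+q_n)$. We obtain a wave $(c_1,U_1)$ that crosses $b$ and a wave $(c_2,U_2)$ that crosses $a$.

Their limits are zeros of $f$. So $U_1$ goes from $1$ to either $\theta$ or $0$, and $U_2$ goes from either $1$ or $\theta$ to $0$. If neither goes from $1$ to $0$, then $f(U_1)\ge0\ge f(U_2)$. Lemma 6(a) then gives $c_2<0<c_1$, which contradicts $c_1\le c_2$. ∎

## 5. Regularity

**Lemma 8.** *Let $(c,u)$ be a wave.*

*(a) If $c\ne0$, then $u'\in H^1(\mathbb R)\subset C^{0,1/2}(\mathbb R)$, and (1) holds at every point.*

*(b) If $c=0$ and $\mu$ is infinite, then $u$ is continuous.*

*Proof.* Let $v=g(u)$.

(a) The derivatives $u'$ and $v'$ are measures of total variation at most $1$. By (2) and (4),
$$\widehat{u'}=\frac{\widehat{v'}}{1+\psi-ic\xi},\qquad\text{where}\quad |1+\psi-ic\xi|^2\ge1+\psi^2+c^2\xi^2 .$$
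Since $|\widehat{v'}|\le1$, we get $u'\in L^2$. Hence $v'=g'(u)u'\in L^2$. The same formula now gives $(1+|\xi|+\psi)\,\widehat{u'}\in L^2$. In particular $u'\in H^1$ and $\widehat{u'}\in L^1$.

For $0<r<1$, Fourier inversion gives
$$D_ru(x)-D_1u(x)=-\frac1{2\pi}\int e^{ix\xi}\,\frac{\psi_r(\xi)}{i\xi}\,\widehat{u'}(\xi)\,d\xi,\qquad \psi_r(\xi)=\int_{r\le|z|<1}(1-\cos\xi z)\,d\mu(z).$$
As $r\downarrow0$, the functions $\psi_r$ increase. They are bounded by $\psi$ and by a fixed multiple of $\xi^2$. So the integrand is uniformly bounded on $|\xi|\le1$. On $|\xi|>1$ it is dominated by $\psi|\widehat{u'}|/|\xi|$, which is integrable by the Cauchy–Schwarz inequality.

By dominated convergence, $D_ru$ converges uniformly. Thus $Du+cu'+f(u)$ is a continuous function. It vanishes as a distribution by Lemma 4, so it vanishes everywhere.

(b) Since $u(x)=\mathbb E\,v(x+Y)$ and $v$ has only countably many discontinuities, it suffices to show that $Y$ has no atoms.

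Let $\nu$ be the restriction of $\mu$ to $\{|z|\ge r\}$, with every atom heavier than $1$ cut down to mass $1$. Its total mass $m$ is finite and tends to infinity as $r\downarrow0$. Write $X$ as the sum of a compound Poisson process with jump measure $\nu$ and an independent process.

With probability $1/(1+m)$, the compound Poisson process does not jump before $\tau$. Otherwise $Y$ contains its first jump as a summand. The size of this jump has law $\nu/m$ and is independent of all the other variables. Hence, for every $y$,
$$\mathbb P(Y=y)\le\frac1{1+m}+\frac1m\longrightarrow0 .\qquad∎$$

**Corollary 9.** *If $\int_0^1f>0$, every wave from $1$ to $0$ is a front with $c\ge0$. If $\mu$ is infinite, then $c>0$.*

*Proof.* If $c\ne0$ or $\mu$ is infinite, then $u$ is continuous by Lemma 8. So $c>0$ by Lemma 6(b), and $(c,u)$ is a front by Lemma 8(a).

Otherwise $c=0$ and $\mu$ is finite. Then $Du+f(u)$ is right-continuous and vanishes a.e., so it vanishes everywhere. ∎

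## 6. Uniqueness and the proof of Theorem 1

**Lemma 10.** *Let $(c_1,u_1)$ and $(c_2,u_2)$ be fronts with $c_1\le c_2$ and $c_2\neq0$. Put $d_h=u_2(\cdot-h)-u_1$.*

*(a) If $d_h\le0$ and $d_h$ vanishes somewhere, then $d_h\equiv0$ and $c_1=c_2$.*

*(b) If $f$ is nonincreasing on $[0,\delta]$ and on $[1-\delta,1]$ for some $\delta\in(0,1)$, then such an $h$ exists.*

*Proof.* The profile $u_2$ is uniformly continuous, and $u_1$ is lower semicontinuous. So $d_h(x)$ is upper semicontinuous in $(h,x)$. It tends to $0$ as $x\to\pm\infty$.

Suppose that $d_h$ attains its maximum at $x$. Then either $c_1=0$ or $u_1'(x)=u_2'(x-h)$. In both cases, subtracting the two equations gives
$$f(u_2(x-h))-f(u_1(x))=\int\big(d_h(x)-d_h(x+z)\big)\,d\mu(z)+(c_2-c_1)\,|u_2'(x-h)|. \tag{6}$$
The integrand is nonnegative, so no principal value is needed.

(a) The set $F=\{d_h=0\}=\{d_h\ge0\}$ is closed and nonempty. For $x\in F$ the left side of (6) is zero. Hence $x+z\in F$ for $\mu$-a.e. $z$, and so for every $z\in\operatorname{supp}\mu$. This support is symmetric and generates a dense subgroup of $\mathbb R$, so $F=\mathbb R$. Since $u_2'\not\equiv0$, (6) now gives $c_1=c_2$.

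(b) The function $M(h)=\sup d_h$ is continuous, with $M(-\infty)=0$ and $M(+\infty)=1$. Given $0<\varepsilon<\delta/2$, choose $h$ with $M(h)=\varepsilon$. The maximum points of $d_h$ form a nonempty compact set. Let $x$ be the largest one.

The integrand in (6) is then positive for all $z>0$. So $f(s+\varepsilon)>f(s)$, where $s=u_1(x)$ and $s+\varepsilon=u_2(x-h)$. By the hypothesis on $f$, this forces $s+\varepsilon>\delta$ and $s<1-\delta$. Thus both $u_1(x)$ and $u_2(x-h)$ lie in $[\delta/2,1-\delta/2]$. It follows that $x$ and $h$ stay bounded as $\varepsilon\to0$.

Any limit point $(h_0,x_0)$ satisfies $M(h_0)=0$ and, by upper semicontinuity, $d_{h_0}(x_0)\ge0$. So $d_{h_0}\le0$ and $d_{h_0}(x_0)=0$. ∎

**Proof of Theorem 1.** Proposition 7 and Corollary 9 give a front $(c,u)$ with $c\ge0$, and with $c>0$ if $\mu$ is infinite. When $c>0$, Lemma 8(a) gives the stated regularity.

Let $(\tilde c,\tilde u)$ be another front. If $\max(c,\tilde c)>0$, Lemma 10 shows that $\tilde c=c$ and that $\tilde u$ is a translate of $u$.

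Otherwise $c=0$, the measure $\mu$ is finite, and $\tilde c\le0$. If $\tilde c<0$, then (1) shows that $\tilde u$ is $C^1$. So $(\tilde c,\tilde u)$ is a wave by Lemma 4, which contradicts Corollary 9. Hence $\tilde c=0=c$. ∎

## 7. The ignition and monostable cases

**Proof of Theorem 2.** Splitting $\mu$ at $|z|=1$ gives
$$\mathbb E|X_t|\le\Big(t\int_{|z|<1}z^2\,d\mu\Big)^{1/2}+t\int_{|z|\ge1}|z|\,d\mu .$$
Hence $\mathbb E|Y|<\infty$, and $\mathbb EY=0$ by symmetry.

*Approximation.* Let $f_n(s)=f(s)-\frac1n\,s\,\big((\theta-s)^+\big)^2$. Then $|f_n'|\le1$ on $[0,1]$, and $\int_0^1f_n>0$ for large $n$. Proposition 7 and Corollary 9 give waves $(c_n,u_n)$ for $f_n$, from $1$ to $0$, with $c_n\ge0$. Translate them so that they cross $\theta$ at $0$.

Put $v_n=u_n+f_n(u_n)$ and $Z_n=Y+c_n\tau$. For $y>0$ we have $v_n(y)\le u_n(y)=\mathbb E\,v_n(y+Z_n)$. Integrating over $(x,R)$, where $0\le x<R$, gives
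$$\mathbb E\int_x^{x+Z_n}v_n\le\mathbb E\int_R^{R+Z_n}v_n.$$
Letting $R\to\infty$, we obtain
$$\mathbb E\int_x^{x+Z_n}v_n(y)\,dy\le0\qquad(x\ge0). \tag{7}$$

*The speeds are bounded.* At $x=0$, (7) gives $\mathbb E\int_0^{Z_n^+}v_n\le\mathbb EZ_n^-\le\mathbb E|Y|$. For $R>0$, on the event $\{Z_n>R+1\}$ the integral is at least $R\,v_n(Z_n-1)$. Therefore
$$\theta\le u_n(-1)=\mathbb E\,v_n(Z_n-1)\le\mathbb P(Y+c_n\tau\le R+1)+\frac{\mathbb E|Y|}R .$$
Fix $R>\mathbb E|Y|/\theta$. The probability on the right is then bounded away from zero, so $(c_n)$ is bounded. Pass to a subsequence with $c_n\to c$.

*The limit.* Since $f_n\to f$ uniformly on $[0,1]$, Lemma 5 applies. First apply it to translates of $u_n$ that cross a fixed $b\in(\theta,1)$ at $0$. This gives a wave of speed $c$, which is nonconstant because $f(b)\ne0$. As $f\ge0$ on $[0,1]$, Lemma 6(a) gives $c>0$.

Now apply Lemma 5 to $u_n$ itself. We get a wave $(c,u)$ that crosses $\theta$ at $0$. By dominated convergence, (7) holds with $g(u)$ and $Y+c\tau$ in place of $v_n$ and $Z_n$. Letting $x\to\infty$ gives $c\,u(+\infty)\le0$, so $u(+\infty)=0$.

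The other limit $u(-\infty)$ is $\theta$ or $1$. If it were $\theta$, then $f(u)\equiv0$, and Lemma 6(a) would give $c<0$. So $u$ goes from $1$ to $0$. Lemma 8(a) shows that $(c,u)$ is a $C^{1,1/2}$ front, and Lemma 10 gives uniqueness. ∎

**Proof of Theorem 3.** Choose the scaling in Section 2 so that $|f'|\le1$ also on $[0,\sup w]$. Since $w$ is bounded and $C^2$, the functions $D_rw$ converge locally uniformly. Thus $A_\kappa w\ge g(w)$ in distributions. By Lemma 4 and continuity,
$$w\ge G_\kappa\, g(w)\quad\text{on }\mathbb R. \tag{8}$$
Translate $w$ so that, for all large $n$, we have $w\ge1/n$ on $(-\infty,0)$.

Fix $c\ge\kappa$. Starting from $0$, iterate the order-preserving map
$$u\mapsto\max\Big(\tfrac1n\mathbf 1_{(-\infty,0)},\;G_c\,g(u)\Big).$$
The iterates are nonincreasing functions with values in $[0,1]$. They stay below $w$, because $u\le w$ implies $G_cg(u)\le G_\kappa g(u)\le w$ by (8). They increase to a fixed point $u_n\le w$, and
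$$0\le u_n-G_c\,g(u_n)\le\tfrac1n .$$

The first inequality shows that each limit $\ell=u_n(\pm\infty)$ has $f(\ell)\le0$, so $\ell\in\{0,1\}$. Since $u_n(-\infty)\ge1/n$ and $u_n(+\infty)\le\inf w<1$, the function $u_n$ goes from $1$ to $0$. Translate it to cross $1/2$ at $0$ and apply Lemma 5. The result is a wave of speed $c$ that crosses $1/2$, so it goes from $1$ to $0$.

Let $\Sigma$ be the set of speeds of waves from $1$ to $0$. We have shown that $[\kappa,\infty)\subset\Sigma$. Any such wave can replace $(\kappa,w)$ in (8), so $c\in\Sigma$ implies $[c,\infty)\subset\Sigma$. The set $\Sigma$ is closed by Lemma 5 and lies in $(0,\infty)$ by Lemma 6(a). Hence $\Sigma=[c^*,\infty)$ with $0<c^*\le\kappa$.

By Lemma 8(a), these waves are $C^{1,1/2}$ fronts. If a profile $u$ were constant on an interval, Lemma 10(a) with $u_1=u_2=u$ and a small $h<0$ would make it periodic, which is impossible. So $u$ is strictly decreasing. ∎
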